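\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\aex}{aex}
\DeclareMathOperator{\diag}{diag}
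\DeclareMathOperator{\im}{Im}

\title[Fluctuations of representations in all scalings]{Fluctuations of representations of the unitary groups in all scalings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collins and \'Sniady showed that representations of $U(n)$, rescaled by $\eps_n=o(1/n)$, fluctuate in all orders like random matrices. We remove the assumption on the decay of $\eps_n$. Macroscopic and microscopic convergence remain equivalent for bounded $\eps_n$, provided that fluctuations are measured on the scale $1/n+\eps_n$, and the equivalence fails if $\eps_n\to\infty$. The relations between the limits are explicit. We deduce a central limit theorem for Kronecker products for arbitrary $\eps_n\to0$. We also solve the two problems posed by Collins and \'Sniady, on restriction to a small subgroup and on weak convergence.
\end{abstract}

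\maketitle

\section{Introduction}

\subsection{Large unitary groups and random matrices}
Exact rules for decomposing a representation of $U(n)$ say little when $n$ is large, so one asks instead about a typical irreducible component, with its highest weight multiplied by a small number $\eps_n$. Biane \cite{Bia95} found that the answer is given by free probability if $\eps_n$ decays faster than every power of $n$. Collins and \'Sniady \cite{CS} weakened this assumption to $\eps_n=o(1/n)$ and treated fluctuations of all orders, in the language of higher order free probability \cite{CMSS}.

Two lines of later work go beyond this range. For $\eps_n=1/n$, Bufetov and Gorin proved a law of large numbers \cite{BG15} and a central limit theorem \cite{BG18}, and showed that the latter is equivalent to a condition on characters \cite{BG19}. These theorems describe the first two orders. For arbitrary $\eps_n\to0$, Collins, Novak and \'Sniady \cite{CNS} proved asymptotic freeness and a law of large numbers for Kronecker products, which concern the first order.

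In this paper we treat \emph{all orders and all scalings} together. This includes the regime $n\eps_n\to\infty$, in which the size of the fluctuations is $\eps_n$ rather than $1/n$. There our theorem is a counterpart of the results of \'Sniady \cite{Sni} and Raposo \cite{Rap} on the symmetric groups.

\subsection{Two random matrices attached to a representation}
We use the terminology of \cite{CS}. An irreducible representation of $U(n)$ with highest weight $\lambda$ is labelled by its \emph{shifted weight} $l$, where $l_j=\lambda_j+n-j$. A finite-dimensional unitary representation $\rho$ on $V$ defines a random $l$: the probability of $l$ is the relative dimension of its isotypic component. Given $\eps>0$, the \emph{na\"\i ve} and the \emph{natural} random matrices are
\[ X=\eps\, U\diag(l_1,\dots,l_n)U^{-1},\qquad
Y=\eps\sum_{j,k}e_{jk}\otimes\rho(e_{jk}). \]
Here $U$ is an independent Haar unitary and $e_{jk}$ are the matrix units. The entries of $Y$ belong to $\End V$, whose normalized trace is denoted by $\E$. We write $\tr$ for the normalized trace over $\M_n(\C)$.

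By the formula of Perelomov and Popov (see \cite{Zel} or \cite[Propositions 4.1 and 4.2]{CS}), the operator $\tr(z-Y)^{-1}$ acts on the isotypic component of $l$ as the scalar $g_l(z)$ given by
\begin{equation}\label{eq:PP}
1-n\eps\, g_l(z)=\prod_{j=1}^n\Big(1-\frac{\eps}{z-\eps l_j}\Big).
\end{equation}
The probability measure with Cauchy transform $g_l$ is the \emph{natural spectral measure} of $\rho$. The empirical measure of the points $\eps l_j$ is the \emph{na\"\i ve spectral measure}. Both are random if $\rho$ is reducible.

\subsection{Macroscopic and microscopic convergence}
For positive integers $\p=(p_1,\dots,p_s)$ with sum $r=|\p|\le n$, let
\[ \gamma=(1,\dots,p_1)(p_1+1,\dots,p_1+p_2)\cdots(r-p_s+1,\dots,r). \]
For a unitarily invariant $n\times n$ matrix $Z$, such as $X$ or $Y$, put
\[ M_\p=k_s(\tr Z^{p_1},\dots,\tr Z^{p_s}),\qquad
K_\p=n^{r-s}\,k_r(Z_{1\gamma(1)},\dots,Z_{r\gamma(r)}), \]
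where $k_r$ denotes the cumulant (see Section \ref{sec:prelim}). A sequence of matrices \emph{converges macroscopically}, respectively \emph{microscopically}, \emph{on the scale $(\delta_n)$} if, for all $\p$, there is a finite limit
\[ \mathsf M_\p=\lim_{n\to\infty}\delta_n^{2-2s}M_\p,\qquad\text{respectively}\qquad
\mathsf K_\p=\lim_{n\to\infty}\delta_n^{2-2s}K_\p. \]
Higher order free probability corresponds to $\delta_n=1/n$. We collect the limits in the formal series
\begin{gather*}
\RR_s(u_1,\dots,u_s)=\sum_\p\mathsf K_\p\, u_1^{p_1-1}\cdots u_s^{p_s-1},\\
G(z)=\frac1z+\sum_p\frac{\mathsf M_p}{z^{p+1}},\qquad
G_2(z,w)=\sum_{p,q}\frac{\mathsf M_{p,q}}{z^{p+1}w^{q+1}}.
\end{gather*}

A positive sequence $(\delta_n)$ is an \emph{admissible scale} if the limits
\[ a=\lim\frac1{n\delta_n},\qquad b=\lim\frac{\eps_n}{\delta_n},\qquad d=\lim\delta_n \]
exist and are finite. The basic example is $\delta_n=1/n+\eps_n$. It is admissible for \emph{every} bounded sequence $(\eps_n)$ after passing to a subsequence. In all our results $n$ may run through any sequence tending to infinity.

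\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $\rho_n$ be a representation of $U(n)$, let $\eps_n>0$, and let $X_n$, $Y_n$ be the corresponding matrices. In \ref{it:equiv}--\ref{it:second}, convergence refers to a fixed admissible scale.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:equiv} $(Y_n)$ converges macroscopically if and only if it converges microscopically. The same is true of $(X_n)$.

\item\label{it:naive} If $n\eps_n\to\theta<\infty$, then $(Y_n)$ converges if and only if $(X_n)$ does. With $u_j=(1-e^{-\theta y_j})/\theta$, which means $u_j=y_j$ for $\theta=0$, the limits are related by
\begin{align*}
\frac1{y_1}+\RR^X_1(y_1)&=\frac1{u_1}+\RR_1^Y(u_1),\\
\frac{a^2}{(y_1-y_2)^2}+\RR_2^X(y_1,y_2)&=\frac{(a-bu_1)(a-bu_2)}{(u_1-u_2)^2}+\RR^Y_2(u_1,u_2),\\
\RR_s^X(y_1,\dots,y_s)&=\RR_s^Y(u_1,\dots,u_s)\qquad(s\ge3).
\end{align*}
If $n\eps_n\to\infty$, then $(X_n)$ never converges.

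\item\label{it:second} If $d=0$ and $(Y_n)$ converges, its limit satisfies $1/G+\RR_1(G)=z$ and
\begin{multline}\label{eq:second}
G_2(z,w)=G'(z)G'(w)\,\RR_2\big(G(z),G(w)\big)\\
+\big(a-bG(z)\big)\big(a-bG(w)\big)\,\partial_z\partial_w\log\frac{G(z)-G(w)}{z-w}.
\end{multline}

\item\label{it:sharp} For every sequence $\eps_n\to\infty$ there are representations for which $(Y_n)$ converges microscopically on the scale $1/n+\eps_n$, but does not converge macroscopically on any scale.
\end{enumerate}
\end{theorem}

The main theorem of \cite{CS} is the case $\delta_n=1/n$, $\theta=0$. For $\theta=1$ the first relation in \ref{it:naive} goes back to \cite{BG15}, and the second one corresponds to the covariance formula of \cite{BG18,BG19}. Theorem \ref{thm:precise} gives a more precise form of \ref{it:equiv}, with a moment--cumulant formula in every order. The scale $1/n+\eps_n$ cannot be lowered, see Remark \ref{rem:scale}.

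\subsection{Applications}

\subsubsection{Kronecker products}
Let $\mu_1,\mu_2$ be measures with Cauchy transforms $G_{\mu_1},G_{\mu_2}$. Consider the subordination equations
\begin{equation}\label{eq:sub}
G=G_{\mu_1}(\omega_1)=G_{\mu_2}(\omega_2),\qquad \omega_1+\omega_2=z+1/G.
\end{equation}
They can be read as identities of formal series, or of analytic functions with $\im\omega_i(z)\ge\im z>0$, extended to $\C\setminus\R$ by reflection. For probability measures, $G$ is the Cauchy transform of the free convolution $\mu_1\boxplus\mu_2$ \cite{BB}. With the notation $\Delta f=f(z)-f(w)$, put
\[ \Gamma(z,w)=\partial_z\partial_w\log\frac{\Delta\omega_1\,\Delta\omega_2}{\Delta z\,\Delta G}. \]
This is the known covariance for sums of independent unitarily invariant random matrices \cite[Chapter 10]{PS}.

\begin{corollary}\label{cor:Kronecker}
If the natural matrices of $\rho_n^{(1)}$ and $\rho_n^{(2)}$ converge on an admissible scale, then so do those of $\rho_n^{(1)}\otimes\rho_n^{(2)}$, and each series $\RR_s$ is additive.

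In particular, let $d=0$ and let $\rho^{(i)}_n$ be irreducible, with natural spectral measures converging in moments to $\mu_i$. Then the moments of the natural spectral measure of the Kronecker product, centered and divided by $\delta_n$, converge to a Gaussian family whose covariance is given by
\[ G_2(z,w)=\big(a-bG(z)\big)\big(a-bG(w)\big)\,\Gamma(z,w). \]
\end{corollary}

For $\delta_n=1/n$, second order freeness would give $G_2=\Gamma$. The factors $1-\theta G$ thus measure its failure.

\subsubsection{Restriction to a small subgroup}
The next result proves the conjecture in \cite[Problem 1.5]{CS}. The matrix which appears is the full GUE, not the traceless one.

\begin{corollary}\label{cor:small}
Let $\rho_n$ be irreducible. Suppose that its natural spectral measure has mean $c_n$ and converges in moments to a measure of variance $\sigma^2$. Let $m_n\to\infty$, $m_n/n\to0$ and $\eps_n\sqrt{nm_n}\to0$; the last condition is automatic if $n\eps_n$ is bounded. Let $X_n'$ be the na\"\i ve matrix of the restriction of $\rho_n$ to $U(m_n)$.

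Then $\sqrt{n/m_n}\,(X_n'-c_n)$ converges on the scale $1/m_n$ to the same limit as the $m_n\times m_n$ GUE matrix with entries of variance $\sigma^2/m_n$. In particular, its spectral measure converges to the semicircle law and has the Gaussian fluctuations of the GUE.
\end{corollary}

\subsubsection{Weak convergence}
In the absence of moments we measure the fluctuations of a random shifted weight by
\[ \xi(z)=\sum_j\frac1{z-\eps_nl_j},\qquad z\in\C\setminus\R. \]

\begin{theorem}\label{thm:weak}
Let $\eps_n\to0$. Let $\rho_n^{(1)},\rho_n^{(2)}$ be irreducible, with natural spectral measures converging weakly to probability measures $\mu_1,\mu_2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:lln} The natural spectral measure of $\rho_n^{(1)}\otimes\rho_n^{(2)}$ converges weakly in probability to $\mu_1\boxplus\mu_2$. The convergence is almost sure if $n\eps_n$ is bounded.

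\item\label{it:clt} Suppose that $n\eps_n$ is bounded, or that the natural spectral measures of the factors have bounded second moments. Then, for the Kronecker product, $\xi-\E\xi$ converges in finite-dimensional distributions to a centered Gaussian field $\xi_\infty$ with $\E\,\xi_\infty(z)\xi_\infty(w)=\Gamma(z,w)$.

The same limit holds for the centered trace of the resolvent of a sum of two independent unitarily invariant matrices whose deterministic spectral measures converge weakly to $\mu_1,\mu_2$.

\item\label{it:res} Let $\rho_n^{(1)}$ satisfy the assumption in \ref{it:clt}, and let $m_n/n\to\alpha\in(0,1]$. Then \ref{it:lln} and \ref{it:clt} hold for the restriction of $\rho_n^{(1)}$ to $U(m_n)$, with the free compression of $\mu_1$ in place of $\mu_1\boxplus\mu_2$, the $m_n\times m_n$ corner in place of the sum, and $\mu_2=\alpha\delta_0$ in the definition of $\Gamma$.
\end{enumerate}
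\end{theorem}

So the shifted weights fluctuate exactly like eigenvalues, even when $n\eps_n\to\infty$, provided that the matrices are built from the \emph{natural} spectral measures. If $n\eps_n\to0$, the natural and the na\"\i ve measures have the same weak limits, see \eqref{eq:MK}. Theorem \ref{thm:weak} therefore answers \cite[Problem 1.7]{CS} affirmatively, with the test functions $1/(z-x)$ in place of monomials. We leave one question open.

\begin{problem}
Is the bound on second moments in Theorem \ref{thm:weak}\ref{it:clt} needed when $n\eps_n\to\infty$?
\end{problem}

\subsection{Elements of proof}
In \cite{CS} the commutators of the entries of $Y$ are treated as errors. We compute their effect exactly, by reading the cumulants of the entries from the character. Reordering produces powers of $n\eps_n$, which may diverge. Their exponents are controlled by antiexceedances, a statistic used for the same purpose in first order in \cite{Bia98,CNS}. A combinatorial inequality then shows that the moment--cumulant formula is a \emph{polynomial} in $1/n$ and $\eps_n$.

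Theorem \ref{thm:weak} has a separate, analytic proof. It adapts to non-commuting entries the resolvent method of Pastur and Vasilchuk \cite{PV}, together with the differential equation for the characteristic function used in \cite{PS,BSX}. The additional ingredients are a variance bound of order $(1/n+\eps_n)^2$ and an a priori estimate which replaces moment assumptions.

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the combinatorial preliminaries. Section \ref{sec:char} relates cumulants of entries to characters. The main result is proved in Section \ref{sec:proof}, its corollaries in Section \ref{sec:appl}, and Theorem \ref{thm:weak} in Section \ref{sec:weak}. We usually omit the index $n$, and write $t=1/n$ and, in non-asymptotic formulas, $\theta=n\eps$.

\section{Cumulants and partitioned permutations}\label{sec:prelim}

\subsection{Cumulants}
Let $\tau_1,\dots,\tau_r$ be commuting formal variables with $\tau_i^2=0$. The (tensor) cumulant of possibly non-commuting random variables is
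\[ k_r(x_1,\dots,x_r)=[\tau_1\cdots\tau_r]\,\log\E\big[(1+\tau_1x_1)\cdots(1+\tau_rx_r)\big], \]
where $[\,\cdot\,]$ extracts a coefficient. This agrees with \cite[Section 2.4]{CS}.

Let $\#\pi$ denote the number of cycles of a permutation $\pi$ of $\{1,\dots,r\}$, and put
\[ K(\pi)=n^{r-\#\pi}\,k_r(Z_{1\pi(1)},\dots,Z_{r\pi(r)}), \]
so that $K_\p=K(\gamma)$. For commuting entries $K(\pi)$ depends only on the cycle type of $\pi$.

A \emph{partitioned permutation} $(\V,\pi)$ consists of a permutation $\pi$ and a set partition $\V$ whose blocks are unions of cycles of $\pi$. For a block $B$ we write $\pi|_B$ for the restriction, relabelled in an order-preserving way, and $s_B$ for its number of cycles. We call $(\V,\pi)$ \emph{connected} if the join of $\V$ with the partition into cycles of $\gamma$ has one block. Put
\[ D(\pi)=s+r-\#\pi-\#(\gamma\pi^{-1}). \]
In this normalization, \cite[Theorem 3.3]{CS} and the multiplicativity of cumulants state that for $n\ge r$
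\begin{equation}\label{eq:CS}
M_\p=\sum_{(\V,\pi)\text{ connected}}t^{D(\pi)}\prod_{B\in\V}K(\pi|_B).
\end{equation}
This exact identity holds for every unitarily invariant matrix, with commuting entries or not, and in particular for $X$ and $Y$.

\subsection{Antiexceedances}
For a permutation $\pi$, or for one of its cycles, let $\aex$ be the number of its elements $i$ with $\pi(i)\le i$.

\begin{lemma}\label{lem:comb}
Let $(\V,\pi)$ be connected, and let $c\le s$ be the number of orbits of the group generated by $\pi$ and $\gamma$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:euler} $D(\pi)\ge2(s-c)$ and $\sum_B(s_B-1)\ge c-1$;
\item\label{it:tri} if $D(\pi)=0$, then $\pi=\gamma$ or $\#\pi>s$;
\item\label{it:aex} $\aex(\pi)-\#\pi\le D(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in \ref{it:euler} is Euler's inequality $\#\gamma+\#\pi+\#(\gamma\pi^{-1})\le r+2c$. For the second, $\V$ arises from the cycles of $\pi$ by $\sum_B(s_B-1)$ mergers of two blocks, and these must connect $c$ orbits.

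Part \ref{it:tri} follows from $D(\pi)=\big(r-\#(\gamma\pi^{-1})\big)-(\#\pi-s)$.

For \ref{it:aex}, let $i$ be the least element of a cycle of $\gamma^{-1}\pi$, so that $\gamma^{-1}\pi(i)\ge i$. Either $\pi(i)$ is the first element of one of the $s$ cycles of $\gamma$, or $\gamma^{-1}\pi(i)=\pi(i)-1$ and hence $\pi(i)>i$. Therefore $\#(\gamma\pi^{-1})=\#(\gamma^{-1}\pi)\le s+r-\aex(\pi)$.
\end{proof}

\section{Characters and cumulants of the entries}\label{sec:char}

\subsection{Invariant germs}
Let $\KK_s(u_1,\dots,u_s)=\sum_\p K_\p\prod_ju_j^{p_j-1}$. In this section, identities between such series concern the coefficients with $|\p|\le n$.

A conjugation-invariant holomorphic germ $F$ at $0\in\M_n(\C)$ with $F(0)=0$ can be written uniquely, up to degree $n$, as
\[ F(H)=\sum_{s\ge1}\frac1{s!}\sum_{p_1,\dots,p_s}c_\p\prod_{j=1}^s\frac{\Tr H^{p_j}}{p_j} \]
with $c_\p$ symmetric. Put $F_s(x_1,\dots,x_s)=\sum_\p c_\p\prod_jx_j^{p_j-1}$. For a power series $\varphi$ with $\varphi(0)=0$ we have
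\[ \frac{\Tr\varphi(H)^k}{k}=\sum_p\frac{\Tr H^p}p\,[x^{p-1}]\,\varphi^{k-1}\varphi', \]
and hence
\begin{equation}\label{eq:chain}
(F\circ\varphi)_s(x_1,\dots,x_s)=F_s\big(\varphi(x_1),\dots,\varphi(x_s)\big)\prod_j\varphi'(x_j).
\end{equation}
From now on $\chi$ is the normalized character of $\rho$, extended to $GL_n(\C)$, and
\[ F(H)=\log\chi\big((1-H)^{-1}\big). \]

\subsection{Reordering the entries of the natural matrix}

\begin{proposition}\label{prop:reorder}
For the natural matrix,
\begin{equation}\label{eq:KF}
\KK^Y_s(u_1,\dots,u_s)=\eps^sF_s(\theta u_1,\dots,\theta u_s)\prod_j(1-\theta u_j).
\end{equation}
In particular $K_\p$ is symmetric in $\p$. If $\pi$ has cycles $\pi_1,\dots,\pi_s$ of lengths $p_1,\dots,p_s$, then
\begin{equation}\label{eq:reorder}
K(\pi)=\Big[\prod_ju_j^{p_j-1}\Big]\ \KK^Y_s(u_1,\dots,u_s)\prod_j(1-\theta u_j)^{\aex(\pi_j)-1}.
\end{equation}
\end{proposition}

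\begin{proof}
Since $\tau_i^2=0$, we have $\rho(1+\tau_ie)=1+\tau_i\rho(e)$ for a matrix unit $e$. Hence $k_r\big(\rho(e_{1\pi(1)}),\dots,\rho(e_{r\pi(r)})\big)=[\tau_1\cdots\tau_r]F(H)$, where
\[ H=1-(1-\tau_re_{r\pi(r)})\cdots(1-\tau_1e_{1\pi(1)}). \]
The non-zero terms of $H$ correspond to the decreasing runs
\[ i>\pi(i)>\dots>\pi^{m-1}(i),\qquad m\ge1. \]
Such a run contributes $(-1)^{m-1}e_{i,\pi^m(i)}$ times the product of its variables.

No variable may be repeated in a non-zero term of $\Tr H^k$. Such a term is therefore a decomposition of one cycle of $\pi$ into $k$ decreasing runs, one of them marked as the first. Consider a cycle of length $p$ having $e$ steps with $\pi(i)<i$. A decomposition is determined by the $p-k$ steps lying inside the runs, and these can be chosen freely among those $e$ steps. So the product of the variables of this cycle appears in $\frac1k\Tr H^k$ with coefficient
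\[ (-1)^{p-k}\binom e{p-k}=[x^{p-1}]\,x^{k-1}(1-x)^e. \]
If $p\ge2$, then $e$ is the number of antiexceedances of the cycle. If $p=1$, the right-hand side does not depend on $e$. It follows that
\[ [\tau_1\cdots\tau_r]F(H)=\Big[\prod_jx_j^{p_j-1}\Big]\ F_s(x_1,\dots,x_s)\prod_j(1-x_j)^{\aex(\pi_j)}. \]
We obtain $K(\pi)$ on multiplying by $n^{r-s}\eps^r=\eps^s\theta^{r-s}$. Each cycle of $\gamma$ has one antiexceedance, which gives \eqref{eq:KF} and then \eqref{eq:reorder}.
\end{proof}

\begin{remark}
The definition of microscopic convergence in \cite{CS} involves all permutations. By \eqref{eq:reorder} it is equivalent to ours when $\delta_n=1/n$ and $n\eps_n$ converges. If $n\eps_n\to0$, the limits depend only on cycle types. Otherwise they need not: $K\big((1,3,2)\big)=K_3-\theta K_2$.
\end{remark}

\subsection{Comparison with the na\"\i ve matrix}

\begin{proposition}\label{prop:compare}
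With $u_j=(1-e^{-\theta y_j})/\theta$, the difference
\[ \KK^X_s(y_1,\dots,y_s)-\KK_s^Y(u_1,\dots,u_s) \]
vanishes for $s\ge3$. For $s=1$ and $s=2$ it equals, respectively,
\[ \frac1{u_1}-\frac1{y_1}-\frac\eps2,\qquad
\frac{(t-\eps u_1)(t-\eps u_2)}{(u_1-u_2)^2}-\frac{t^2}{(y_1-y_2)^2}. \]
\end{proposition}

\begin{proof}
Let $\widehat F(H)=\log\E\exp(\Tr HX/\eps)$. Substituting $H=\sum_i\tau_ie_{\gamma(i)i}$ shows that $\KK_s^X(y_1,\dots,y_s)=\eps^s\widehat F_s(\theta y_1,\dots,\theta y_s)$.

Let $h_1,\dots,h_n$ be the eigenvalues of $H$. The Harish-Chandra integral and Weyl's character formula give Kirillov's formula
\[ \E\exp(\Tr HX/\eps)=\chi(e^H)\prod_{j<k}\frac{e^{h_j}-e^{h_k}}{h_j-h_k} \]
for irreducible $\rho$, and it extends to all $\rho$ by averaging. With $L(x_1,x_2)=\log\frac{e^{x_1}-e^{x_2}}{x_1-x_2}$ this reads
\[ \widehat F(H)=F(1-e^{-H})+\Psi(H),\qquad \Psi(H)=\frac12\sum_{j,k}L(h_j,h_k)-\frac12\Tr H. \]
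By \eqref{eq:chain} and \eqref{eq:KF}, the first summand contributes $\KK_s^Y(u_1,\dots,u_s)$. Expanding $L$ in a power series gives $\Psi_s=0$ for $s\ge3$ and
\[ \Psi_1(x)=n\,\partial_xL(x,0)-\tfrac12,\qquad\Psi_2=\partial_{x_1}\partial_{x_2}L. \]
After rescaling, these are the two expressions in the statement.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{The moment--cumulant formula}
Insert \eqref{eq:reorder} into \eqref{eq:CS} and use $\theta=\eps/t$. This expresses $M_\p$, for the matrix $Y$, as a linear combination of monomials
\begin{equation}\label{eq:monomial}
t^{D(\pi)-j}\,\eps^j\prod_{B\in\V}K_{\q_B},
\end{equation}
where $\q_B$ has $s_B$ parts and $\sum_B|\q_B|=r-j$. The coefficients are signed products of binomial coefficients, independent of $n$, $\eps$ and $\rho$. Moreover $j\le\aex(\pi)-\#\pi$. By Lemma \ref{lem:comb}\ref{it:aex}, \emph{the exponent of $t$ is never negative}. For a matrix with commuting entries the same formula holds with only the terms $j=0$ retained.

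We say that a sequence converges macroscopically \emph{in the Gaussian sense} if the limits $\mathsf M_\p$ exist for $s\le2$ and $M_\p=o(\delta_n^s)$ for $s\ge3$. The microscopic version is defined likewise.

\begin{theorem}\label{thm:precise}
Fix an admissible scale. For the natural matrices, and also for classical unitarily invariant matrices, macroscopic and microscopic convergence are equivalent. The limit $\mathsf M_\p$ is obtained by replacing each monomial \eqref{eq:monomial} by
\begin{equation}\label{eq:limit}
d^{E}a^{D(\pi)-j}\,b^j\prod_B\mathsf K_{\q_B},\qquad E=D(\pi)+2\sum_B(s_B-1)-2(s-1),
\end{equation}
with the convention $0^0=1$. If $d=0$, the equivalence also holds in the Gaussian sense.
\end{theorem}

For $\eps_n=\delta_n=1/n$ the last assertion is a criterion of the same kind as that of \cite{BG19}.

\begin{proof}
Let $w(s)=2s-2$, and divide each $M_\p$ and $K_\p$ with $s$ parts by $\delta^{w(s)}$. The scalar factor in \eqref{eq:monomial} becomes
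\[ \delta^E(t/\delta)^{D(\pi)-j}(\eps/\delta)^j,\qquad E=D(\pi)+\sum_Bw(s_B)-w(s). \]
By Lemma \ref{lem:comb}\ref{it:euler} we have $E\ge0$, so this factor converges. Thus microscopic convergence implies macroscopic convergence, together with \eqref{eq:limit}.

For the converse we use induction on $r$. As $\p$ and $\q$ run through the integer partitions of $r$,
\[ M_\p=\sum_\q T_{\p\q}(t)K_\q+(\text{terms involving only $K_{\q'}$ with $|\q'|<r$}), \]
where $T_{\p\q}(t)$ is the sum of $t^{D(\pi)}$ over all $\pi$ of cycle type $\q$. After normalization, the last terms converge by the induction hypothesis. Normalization conjugates $T(t)$ by a diagonal matrix, and the entries of the conjugated matrix converge by the previous paragraph. Its determinant is $\det T(t)$. This tends to $1$, because $T(0)$ is unitriangular by Lemma \ref{lem:comb}\ref{it:tri}. Hence the inverse matrices converge, and so do the normalized $K_\q$.

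For the Gaussian version take $w(1)=0$ and $w(s)=s$ for $s\ge2$. We check that again $E\ge0$. This is clear for $s=1$. If $s\ge2$ and $c=1$, Lemma \ref{lem:comb}\ref{it:euler} gives $E\ge s-2$. If $c\ge2$, the number $k$ of blocks with $s_B\ge2$ is positive, and
\[ E\ge2(s-c)+(c-1+k)-s=(s-c)+(k-1). \]
So the argument above shows that the normalized $M_\p$ all converge if and only if the normalized $K_\p$ do.

Let $s\ge3$. Since $d=0$, only terms with $E=0$ survive. They have $D(\pi)=0$ and one block with $s_B=s$. By Lemma \ref{lem:comb}\ref{it:tri}, each of them is either $K_\p$ itself or contains a factor $K_\q$ with $s$ parts and $|\q|<r$. By induction on $r$, the macroscopic limits with $s$ parts all vanish if and only if the microscopic ones do.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Part \ref{it:equiv} is contained in Theorem \ref{thm:precise}.

\begin{proof}[Proof of part \ref{it:naive}]
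The substitution $y\mapsto u$ and its inverse have coefficients which are polynomials in $\theta$. So do the series $1/u-1/y$ and the second expression in Proposition \ref{prop:compare} divided by $t^2$. If $n\eps_n$ converges, we divide the identities of that proposition by $\delta^{2s-2}$ and pass to the limit, in either direction.

The $l_j$ are distinct integers, so $\tr X^2\ge\eps^2(n^2-1)/12$. This excludes convergence of $(X_n)$ when $n\eps_n\to\infty$.
\end{proof}

\begin{proof}[Proof of part \ref{it:second}]
Only the terms with $E=0$ survive in \eqref{eq:limit}. For $(a,b)=(1,0)$ they form the moment--cumulant relations of higher order free probability. In the first two orders these are equivalent, by \cite{CMSS}, to $1/G+\RR_1(G)=z$ and to \eqref{eq:second} with $(a,b)=(1,0)$.

For $s=1$ the surviving terms have $D(\pi)=0$, so they do not involve $a,b$. This proves the first identity. For $s=2$, the surviving terms which contain some $\mathsf K_{p,q}$ also have $D(\pi)=0$, and the others have $D(\pi)=2$. Hence
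\begin{equation}\label{eq:A}
G_2(z,w)=G'(z)G'(w)\,\RR_2\big(G(z),G(w)\big)+\mathcal A(z,w),
\end{equation}
where the coefficients of $\mathcal A$ are universal polynomials in $a,b,\mathsf K_1,\mathsf K_2,\dots$, homogeneous of degree $2$ in $(a,b)$.

We identify $\mathcal A$ from examples. Fix $\theta>0$ and take $\eps_n=\theta/n$, $\delta_n=1/n$. Let $\nu$ be a compactly supported probability measure with density at most $1/\theta$. Rounding its quantiles gives irreducible representations whose na\"\i ve measures converge in moments to $\nu$. For them $G_2=0$, both for $X$ and for $Y$. Put
\[ z_j=1/y_j+\RR_1^X(y_j)=1/u_j+\RR_1^Y(u_j). \]
The classical case of \eqref{eq:second}, applied to $X$, gives
\[ \RR_2^X(y_1,y_2)+(y_1-y_2)^{-2}=\partial_{y_1}\partial_{y_2}\log(z_1-z_2). \]
Since $\partial_y=(1-\theta u)\partial_u$, part \ref{it:naive} turns this into
\[ \RR_2^Y(u_1,u_2)=(1-\theta u_1)(1-\theta u_2)\,\partial_{u_1}\partial_{u_2}\log\frac{z_1-z_2}{u_1-u_2}. \]
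By \eqref{eq:A} with $G_2=0$, the series $\mathcal A$ equals the last term of \eqref{eq:second} in these examples.

For each $r$, the first $r$ moments of such measures $\nu$ fill a set with non-empty interior: perturb the uniform density on $[0,2\theta]$ by small polynomials. These moments are related to $\mathsf K_1,\dots,\mathsf K_r$ by a unitriangular polynomial map. So the required polynomial identities hold for $(a,b)=(1,\theta)$ with any $\theta>0$, and by homogeneity for all $(a,b)$.
\end{proof}

\begin{proof}[Proof of part \ref{it:sharp}]
Let $\rho$ be the direct sum of $(\C^n)^*$ and of copies of the trivial representation, the first summand having relative dimension $q=1/\lceil\eps^2\rceil$. Then $F(H)=\log(1-qt\Tr H)$, and \eqref{eq:KF} gives
\[ \KK_s^Y=-(s-1)!\prod_{j=1}^s(q\eps t-q\eps^2u_j). \]
Every $K_\p$ converges, so there is microscopic convergence on the scale $1/n+\eps_n$. On the first summand $Y^2=\eps^2$, hence $M_4=q\eps^4\to\infty$.
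\end{proof}

\section{Applications to Kronecker products and restrictions}\label{sec:appl}

\subsection{Gaussian fluctuations for Kronecker products}

\begin{proof}[Proof of Corollary \ref{cor:Kronecker}]
Normalized characters multiply, so by \eqref{eq:KF} the quantities $K_\p$ add. The first claim now follows from Theorem \ref{thm:main}\ref{it:equiv}.

For an irreducible representation $M_\p=0$ if $s\ge2$, so both factors converge. Put $z_i(u)=1/u+\RR_1^{(i)}(u)$. By \eqref{eq:second},
\begin{equation}\label{eq:irr}
\RR_2^{(i)}(u_1,u_2)=(a-bu_1)(a-bu_2)\,\partial_{u_1}\partial_{u_2}\log\frac{z_i(u_1)-z_i(u_2)}{u_1-u_2}.
\end{equation}
The series $\omega_i=z_i(G)$ satisfy \eqref{eq:sub}. Inserting the sum of the two expressions \eqref{eq:irr} into \eqref{eq:second} gives the covariance. For $s\ge3$ we have $\delta^{-s}M_\p=O(\delta^{s-2})\to0$, so the limit is Gaussian.
\end{proof}

\begin{remark}\label{rem:scale}
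Let $\delta_n=1/n+\eps_n\to0$, so that $a+b=1$, and let $\mu_i$ have variance $\sigma_i^2>0$. Such limits occur for every $\eps_n\to0$, along a subsequence. By \eqref{eq:PP} one may take the highest weight with $\lceil\min(n/2,1/\eps)\rceil$ entries $-\lceil1/\eps\rceil$ and all other entries $0$.

The series $\Gamma$ begins with $4\sigma_1^2\sigma_2^2z^{-3}w^{-3}$, so $\delta_n$ is the true size of the fluctuations. Also, \eqref{eq:irr} is non-zero, since its last factor has constant term $-\sigma_i^2$. On any scale which is $o(1/n+\eps_n)$, these irreducible representations therefore converge macroscopically but not microscopically.
\end{remark}

\subsection{Restriction to a small subgroup}

\begin{proof}[Proof of Corollary \ref{cor:small}]
Put $\alpha=m/n$ and $\delta=t+\eps$. Theorem \ref{thm:main}, applied along subsequences, gives $K_\p=O(\delta^{2s-2})$ and $K_2\to\sigma^2$ for the natural matrix of $\rho$. Also $K_1=c_n$.

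Equip the restriction with the parameter $\eps'=\eps/\sqrt\alpha$. Its natural matrix is a corner of $Y/\sqrt\alpha$, so its microscopic quantities are $K'_\p=\alpha^{r/2-s}K_\p$. Thus
\[ m^{2s-2}K_\p'=O\Big(\alpha^{r/2-1}\big(\sqrt\alpha+\eps\sqrt{nm}\big)^{2s-2}\Big). \]
For $r\ge2$ this tends to $0$, with the single exception $K_2'=K_2\to\sigma^2$.

Subtracting the scalar $c_n/\sqrt\alpha$ affects only the constant term of $\KK_1$. Since $m\eps'=\eps\sqrt{nm}\to0$, Proposition \ref{prop:compare} shows that $(X'-c_n)/\sqrt\alpha$ converges microscopically on the scale $1/m$, with $\mathsf K_2=\sigma^2$ and all other limits zero. The GUE has the same limits, and Theorem \ref{thm:precise} completes the proof.
\end{proof}

\section{Weak convergence}\label{sec:weak}

\subsection{Notation}
Let $\rho=\rho^{(1)}\otimes\rho^{(2)}$ act on $\HH=V_1\otimes V_2$, with both factors irreducible. Let $A,B\in\M_n(\C)\otimes\End\HH$ be the natural matrices of the factors, so that $C=A+B$ is the natural matrix of $\rho$. We assume $\eps\to0$ and put
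\begin{gather*}
\delta=t+\eps,\qquad\tau=\E\circ\tr,\qquad x^\circ=x-\E x,\\
R=R(z)=(z-C)^{-1},\qquad g=\tr R,\qquad f_A=\tr RA,\qquad f_B=\tr RB.
\end{gather*}
The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to normalized traces.

Spectral parameters stay in compact subsets of $\C\setminus\R$. A \emph{word} is a product of a fixed number of resolvents of $A$, $B$ and $C$. Let $\Lambda=1+\|AR(\ii)\|_2$. Since $R$ is normal and $AR+BR=zR-1$, the operators $AR$, $RA$, $BR$, $RB$ all have $\|\cdot\|_2=O(\Lambda)$.

The commutation relations give $[\rho(e_{jk}),A]=[e_{kj},A]$, and the same for $B$. So $A$ and $B$ commute with the action $\rho(e_{jk})-e_{kj}$, which is that of $(\C^n)^*\otimes\HH$. We use this in two ways.

First, add a second factor $\M_n(\C)$, indicate by a subscript the factor in which a matrix acts, and let $P$ be the flip. For every $Z$ in the algebra generated by $A$ and $B$ we have $[C_2,Z_1]=\eps[P,Z_1]$, and hence
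\begin{equation}\label{eq:comm}
[R_2,Z_1]=\eps R_2[P,Z_1]R_2.
\end{equation}
The same formula holds if $R$ and $Z$ are replaced by two resolvents of $A$, or by two resolvents of $B$. Functions of $A_1$ commute with functions of $B_2$.

Second, a function $\Phi$ of the shifted weight acts on $\HH$ through the isotypic decomposition. It acts in the same way on $(\C^n)^*\otimes\HH$; call this operator $\Phi^-$. It commutes with $A$ and $B$. The part of $(\C^n)^*\otimes\HH$ lying over the component $l$ of $\HH$ splits into pieces of types $l-\mathbf e_j$, where $\mathbf e_j$ is the $j$-th unit vector. On such a piece
\begin{equation}\label{eq:pieces}
\Phi=\Phi(l),\qquad\Phi^-=\Phi(l-\mathbf e_j),\qquad C=\eps l_j.
\end{equation}
The last equality follows by comparing the quadratic Casimir operators of the two actions.

\subsection{A variance bound and the Schwinger--Dyson equation}
Consider the derivations $\partial_{jk}=[\rho^{(2)}(e_{jk}),\cdot\,]$. They annihilate $A$, send a function $S$ of $B$ to $[e_{kj},S]$, and satisfy
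\[ \partial_{jk}R=Re_{kj}BR-RBe_{kj}R. \]
So for the products $Z$ considered below, the Leibniz rule gives
\begin{equation}\label{eq:Leibniz}
\partial_{jk}Z=\sum\pm Z'e_{kj}Z''
\end{equation}
with $Z',Z''$ independent of $j,k$. For any $\Phi\in\End\HH$, expanding the identity $\sum_{j,k}\E\,\partial_{jk}(\Phi Z_{kj})=0$ yields
\begin{equation}\label{eq:SD}
\sum\pm\E\big[\Phi\,\tr Z'\,\tr Z''\big]=-\frac t\eps\,\tau\big([B,\Phi]Z\big).
\end{equation}
There is a similar equation with $A$ and $B$ exchanged.

\begin{lemma}\label{lem:var}
For a word $Z$ we have $\|(\tr Z)^\circ\|_2=O(\delta\Lambda)$. If $Z$ contains no resolvent of $C$, the bound is $O(\delta)$.
\end{lemma}

\begin{proof}
The operator $\sum\partial_{jk}^*\partial_{jk}$ on $\End\HH$ is the Casimir operator for conjugation by $\rho^{(2)}$. On a non-trivial component of highest weight $\lambda$ it equals
\[ \sum_j\lambda_j^2+\sum_{j<k}(\lambda_j-\lambda_k)\ge n. \]
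Its kernel is $\End V_1\otimes1$. The operator $\tr Z$ commutes with $\rho$, so its projection on this kernel commutes with $\rho^{(1)}$ and is a scalar. Therefore
\[ \|(\tr Z)^\circ\|_2\le\Big(\frac1n\sum_{j,k}\|\partial_{jk}\tr Z\|_2^2\Big)^{1/2}\le\sum\big\|\tr_1(Z_1'PZ_1'')\big\|_2, \]
where the last sum runs over the terms of \eqref{eq:Leibniz}. Moreover
\[ \tr_1(Z_1'PZ_1'')=tZ''Z'+\tr_1\big(P[Z_2',Z_1'']\big). \]
The factors of $Z'$ and $Z''$ are resolvents, apart from at most one exceptional factor $BR$ or $RB$. So the first summand has $\|\cdot\|_2=O(t\Lambda)$.

Expand the commutator by the Leibniz rule. By \eqref{eq:comm} and the remarks after it, the commutator of two resolvents has operator norm $O(\eps)$. The commutator of $BR$ with a resolvent $S$ has $\|\cdot\|_2=O(\eps\Lambda)$. Indeed, for a resolvent of $C$ this is \eqref{eq:comm}. For a resolvent of $A$,
\[ [(BR)_2,S_1]=B_2[R_2,S_1]=\eps(BR)_2[P,S_1]R_2. \]
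For a resolvent of $B$, first write $BR=(z-A)R-1$. The factor $RB$ is treated in the same way.

If $Z$ contains no resolvent of $C$, there is no exceptional factor and $\Lambda$ does not appear.
\end{proof}

\subsection{The law of large numbers}

\begin{proof}[Proof of convergence in probability in Theorem \ref{thm:weak}\ref{it:lln}]
Let $S_j$ and $T_j$ be polynomials in resolvents of $A$ and of $B$ respectively, centered with respect to $\tau$. Apply \eqref{eq:SD} with $\Phi=1$ to $Z=S_1T_1\cdots S_kT_k$. By Lemma \ref{lem:var},
\[ \sum_{j=1}^k\Big(\tau(S_1\cdots S_j)\,\tau(T_j\cdots T_k)-\tau(S_1\cdots T_j)\,\tau(S_{j+1}\cdots T_k)\Big)=o(1). \]
The last term is $-\tau(Z)$. The others contain traces of shorter alternating centered products, and such traces of odd length reduce to still shorter ones by cyclicity. By induction $\tau(Z)\to0$.

Let $\varphi$ be real, continuous and compactly supported. By uniform approximation, $\varphi(A)$ and $\varphi(B)$ are asymptotically free, and $\tr\big(z-\varphi(A)-\varphi(B)\big)^{-1}$ converges in $\|\cdot\|_2$ to the Cauchy transform of $\varphi_*\mu_1\boxplus\varphi_*\mu_2$.

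If $\varphi(x)=x$ on $[-L,L]$, this resolvent differs from $R$ by an operator of norm at most $2/|\im z|$. Its normalized rank is at most the total mass of the two spectral measures outside $[-L,L]$. Let $L\to\infty$ and use the weak continuity of $\boxplus$ \cite{BV}.
\end{proof}

\subsection{The central limit theorem}
In order to cover restrictions, we allow the second measure to lose mass.

\begin{proposition}\label{prop:clt}
Suppose that the natural spectral measure of $\rho^{(1)}$ converges weakly to a probability measure $\mu_1$, and that of $\rho^{(2)}$ converges vaguely to $\mu_2\ne0$. Suppose also that for some $c>0$ and all large $n$
\begin{equation}\label{eq:H}
|\im g_l(\ii)|\ge c\quad\text{for every component $l$ of $\rho$.}
\end{equation}
Then \eqref{eq:sub} has a unique solution, $\E g\to G$, and $\|g^\circ\|_2=O(\delta)$. Furthermore, $\xi^\circ$ converges to the centered Gaussian field with covariance $\Gamma$.
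\end{proposition}

\begin{proof}
By \eqref{eq:H}, $|\im g|$ is bounded below on compact subsets of $\C\setminus\R$.

\smallskip
\emph{Step 1: $\Lambda$ is bounded.}
For $L\ge1$ let $J=\ii L(\ii L-A)^{-1}$. Then $AJ$ is a linear combination of words and has norm at most $L$. By tightness, $\eta_L=\sup_n\|1-J\|_2\to0$ as $L\to\infty$. The operator $\tr|1-J|^2$ is a scalar, so $\|(1-J)^*x\|_2\le\eta_L\|x\|_2$ for $x\in\End\HH$, and likewise without the adjoint. By duality, for every $Z$,
\begin{equation}\label{eq:tail}
\|\tr((1-J)Z)\|_2\le\eta_L\|Z\|_2,\qquad\|\tr(Z(1-J))\|_2\le\eta_L\|Z\|_2.
\end{equation}

Take $z=\ii$ and $\Phi=1/g$. From \eqref{eq:PP} and \eqref{eq:pieces},
\[ g-g^-=\eps(t-\eps g)\big((z-C)^2-\eps^2\big)^{-1}. \]
Hence $\Phi-\Phi^-=\eps\delta\,RWR$ with $\|W\|=O(1)$. Since $B$ commutes with $\Phi^-$,
\[ \tau([B,\Phi]RA)=\eps\delta\,\tau(BR\cdot WR\cdot RA-RW\cdot RB\cdot RA)=O(\eps\delta\Lambda^2). \]
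So \eqref{eq:SD} with $Z=RA$ gives
\[ \tau(BRA)=\E[g^{-1}f_Bf_A]+O(t\delta\Lambda^2). \]
As $BRA=(z-A)RA-A$, the imaginary part of the left-hand side is $\|AR\|_2^2+O(\Lambda)$. On the right, $\|f_B\|_2=O(\Lambda)$, and $\|f_A\|_2\le L+\eta_L\Lambda$ by \eqref{eq:tail}. Thus
\[ \Lambda^2=O(L\Lambda+\eta_L\Lambda^2+t\delta\Lambda^2) \]
with a constant independent of $L$. Fixing a large $L$ gives $\Lambda=O(1)$.

\smallskip
\emph{Step 2: concentration.}
For words $Z,Z'$, Lemma \ref{lem:var} now gives $\|(\tr Z)^\circ\|_2=O(\delta)$. Furthermore
\begin{equation}\label{eq:conc}
\|f_A^\circ\|_2\to0,\qquad\|(\tr ARZ)^\circ\|_2\to0,\qquad\|(\tr Z'ARZ)^\circ\|_1\to0.
\end{equation}
To see this, split $A=AJ+A(1-J)$. The first part is covered by Lemma \ref{lem:var}. The second contributes $O(\eta_L)$, by \eqref{eq:tail} in the first two cases and by H\"older's inequality in the third. Since $AR+BR=zR-1$, \eqref{eq:conc} also holds for $B$. From now on $A$ and $B$ play symmetric roles.

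\smallskip
\emph{Step 3: subordination.}
Put
\[ G_n=\E g,\qquad\omega_{1,n}=z-\E f_B/G_n,\qquad\omega_{2,n}=z-\E f_A/G_n. \]
These analytic functions are locally bounded, and $\omega_{1,n}+\omega_{2,n}=z+1/G_n$. Write $\omega=\omega_{1,n}$. Let $S$ be a polynomial, with bounded coefficients, in resolvents of $A$. Equation \eqref{eq:SD} with $\Phi=1$ and $Z=RS$, factorized by Step 2, gives
\begin{equation}\label{eq:approx}
\tau\big((\omega-A)RS\big)=\tau(S)+o(1).
\end{equation}

Let $\im z>0$ and $Q=(1+A^2)^{-1/2}$. The norm $\|Q\|_2$ is bounded below, because the limit measure is non-zero. The choice $S=Q^2$ and the Cauchy--Schwarz inequality give $\|Q(\omega-A)R\|_2\ge\|Q\|_2-o(1)$. The choice $S=(\bar\omega-A)Q^2$ gives, on taking imaginary parts,
\[ \im z\,\|Q(\omega-A)R\|_2^2=\im\omega\,\|Q\|_2^2+o(1). \]
Hence $\im\omega\ge\im z-o(1)$, and we may take $S=(\omega-A)^{-1}$ in \eqref{eq:approx}. So every limit point of $(G_n,\omega_{1,n},\omega_{2,n})$ solves \eqref{eq:sub}.

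The functions $H_i(w)=1/G_{\mu_i}(w)-w$ have non-negative imaginary part on the upper half-plane. Equations \eqref{eq:sub} say that $\omega_2=z+H_1(\omega_1)$ and $\omega_1=z+H_2(\omega_2)$. Thus $\omega_1$ is a fixed point of a self-map of the half-plane which is not the identity. By the Schwarz lemma the solution is unique, and the whole sequence converges.

Let $h_i$ be the divided difference of $H_i$ at $\omega_i(z),\omega_i(w)$. The same two equations give
\[ \frac{\Delta\omega_1\,\Delta\omega_2}{\Delta z\,\Delta(1/G)}=\frac1{1-h_1h_2}. \]
By the Cauchy--Schwarz inequality in the Nevanlinna representation, $|h_i|^2$ is at most the product of the values of $\im H_i(\omega_i)/\im\omega_i$ at $z$ and at $w$. Hence $|h_1h_2|<1$, and $\Gamma$ is analytic on $(\C\setminus\R)^2$.

\smallskip
\emph{Step 4: a trace with two resolvents.}
From now on $S=(\omega_{1,n}(z)-A)^{-1}$, and a tilde indicates evaluation at $w$. Assume $G'(z)\ne0$ and $\Delta G\ne0$. By \eqref{eq:approx} and the resolvent identity,
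\[ \tau(RS)\to p_1=-\frac{G'}{\omega_1'},\qquad
\tau(\widetilde RS)\to q_1=-\frac{\Delta G}{\Delta\omega_1},\qquad
\tau(\widetilde RRS)\to\frac{q_1-p_1}{\Delta z}. \]
Let $N=\tau\big(\widetilde R(\omega-A)RS\big)$. Equation \eqref{eq:SD} with $\Phi=1$ and $Z=RS\widetilde R$ factorizes to
\[ G\,(N-q_1)=\widetilde G\,\Big(N-\Delta\omega_1\frac{q_1-p_1}{\Delta z}-p_1\Big)+o(1). \]
Solving for $N$, we find that $\tau([\widetilde R,A]RS)=\tau(\widetilde RR)-N$ converges to
\[ \Theta_1=\frac G{\Delta\omega_1}-\frac G{\Delta z}-\frac{\widetilde Gp_1}{\Delta G}\Big(\frac{\Delta\omega_1}{\Delta z}-1\Big). \]
By local boundedness, the derivatives in $w$ converge too. Define $p_2$ and $\Theta_2$ symmetrically. From \eqref{eq:sub},
\[ \omega_1'+\omega_2'=1-\frac{G'}{G^2},\qquad\Delta\omega_1+\Delta\omega_2=\Delta z-\frac{\Delta G}{G\widetilde G}. \]
Therefore
\begin{equation}\label{eq:Theta}
\frac{\omega_1'\Theta_1+\omega_2'\Theta_2}G=\frac{\omega_1'}{\Delta\omega_1}+\frac{\omega_2'}{\Delta\omega_2}-\frac1{\Delta z}-\frac{G'}{\Delta G}+\frac{G'}G,
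\end{equation}
and the derivative of this expression in $w$ is $\Gamma(z,w)$.

\smallskip
\emph{Step 5: linearization.}
Let $h(x)=\sum_kc_k/(w_k-x)$ be a finite sum which is real on $\R$. For $v\in\R$ put
\begin{gather*}
\Phi=\exp\Big(\ii v\sum_jh(\eps l_j)\Big),\qquad\langle x\rangle=\E[(\Phi-\E\Phi)x],\\
I_1=\eps^{-1}\tau([A,\Phi]RS).
\end{gather*}
Since $\Phi$ commutes with $C$, equation \eqref{eq:SD} for $Z=RS$ gives
\[ \big\langle g\tr(BRS)-f_B\tr(RS)\big\rangle=tI_1. \]
The operator $\tr S$ is a scalar, and $\Phi(\omega-A)=(\omega-A)\Phi+[A,\Phi]$. So $BR=(z-A)R-1$ implies
\[ \langle\tr BRS\rangle=(z-\omega)\langle\tr RS\rangle+\langle g\rangle+\eps I_1. \]
In general,
\[ \langle xy\rangle=\E x\,\langle y\rangle+\E y\,\langle x\rangle+O(\|x^\circ\|_2\|y^\circ\|_2). \]
For both of our products the error is $o(\delta)$, by Step 2. The terms with $\langle\tr RS\rangle$ cancel, because $\E f_B=(z-\omega)G_n$. What remains is
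\[ \big(G_n+\tau(BRS)\big)\langle g\rangle-\tau(RS)\langle f_B\rangle=(t-\eps G_n)I_1+o(\delta). \]
Here $\tau(BRS)\to(z-\omega_1)p_1$ and $\langle g\rangle=O(\delta)$. Divide by $\tau(RS)$, add the symmetric equation, and use $\langle f_A\rangle+\langle f_B\rangle=z\langle g\rangle$. The resulting coefficient of $\langle g\rangle$ converges to
\[ \frac G{p_1}+\frac G{p_2}+z-\omega_1-\omega_2=-\frac G{G'}. \]

It remains to evaluate $I_1$ and its counterpart $I_2$. By \eqref{eq:pieces}, $\Phi=\Phi^-\psi(C)$, where
\[ \psi(x)=e^{\ii v(h(x)-h(x-\eps))}=1+\ii v\eps h'(x)+O(\eps^2) \]
uniformly on $\R$. Hence $[A,\Phi]R=\Phi^-[AR,\psi(C)]$. Using \eqref{eq:conc} and Step 4,
\[ I_1=\ii v\,\tau\big(\Phi[A,h'(C)]RS\big)+o(1)=\ii v\,\E\Phi\sum_kc_k\,\partial_w\Theta_1(z,w_k)+o(1). \]

Since $G_n$ is bounded and $|\im G_n|$ is bounded below, $|t-\eps G_n|$ is comparable to $\delta$. So $\zeta(z)=g^\circ/(t-\eps G_n)$ is bounded in $\|\cdot\|_2$. By \eqref{eq:Theta} we have proved that
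\begin{equation}\label{eq:Stein}
\E[\Phi\,\zeta(z)]=\ii v\,\E\Phi\sum_kc_k\Gamma(z,w_k)+o(1)
\end{equation}
for $z$ outside a discrete set. Both sides are analytic and locally bounded in $z$. By Vitali's theorem, \eqref{eq:Stein} holds locally uniformly on $\C\setminus\R$.

\smallskip
\emph{Step 6: conclusion.}
By \eqref{eq:PP},
\[ -\frac1\eps\log\big(1-\theta g(z+\tfrac\eps2)\big)=\sum_j\frac1\eps\int_{-\eps/2}^{\eps/2}\frac{dx}{z-\eps l_j-x}=\xi(z)+O(\eps). \]
Indeed, the error is $O(\eps^2\sum_j|z-\eps l_j|^{-3})$, and the points $\eps l_j$ are $\eps$-separated.

The function $x\mapsto-\eps^{-1}\log(1-\theta x)$ has derivative $1/(t-\eps x)$. By \eqref{eq:H}, its second derivative is $O(\eps/\delta^2)$ on the segment from $G_n$ to $g$. Therefore
\[ \|\xi(z)^\circ-\zeta(z+\tfrac\eps2)\|_1=O(\eps). \]
Let $\phi_n$ be the characteristic function of $\sum_kc_k\xi(w_k)^\circ$. Its derivatives $\phi_n'$ are uniformly bounded, and \eqref{eq:Stein} gives
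\[ \phi_n'(v)=-v\varsigma\,\phi_n(v)+o(1),\qquad\varsigma=\sum_{j,k}c_jc_k\Gamma(w_j,w_k). \]
Integrating, we obtain $\phi_n(v)\to e^{-\varsigma v^2/2}$. The Cram\'er--Wold device completes the proof.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:weak}}

\subsubsection{Kronecker products}
We verify \eqref{eq:H}. If the second moments are bounded, then so is $\tr C^2\le2\tr A^2+2\tr B^2$, and \eqref{eq:H} follows from Jensen's inequality.

Suppose that $\theta=n\eps$ is bounded. Let $\widehat g_l$ be the Cauchy transform of the na\"\i ve measure convolved with the uniform measure on $[0,\eps]$. By \eqref{eq:PP}, $g_l=(1-e^{-\theta\widehat g_l})/\theta$. Hence, uniformly in $l$,
\begin{equation}\label{eq:MK}
g_l(\ii y)=\widehat g_l(\ii y)+O(\theta/y^2)\qquad(y\ge1).
\end{equation}
So vague limits of natural and of na\"\i ve measures have the same total mass. It follows that the na\"\i ve measures of $\rho^{(1)}$ are tight. Those of $\rho^{(2)}$ give mass at least $3\beta$ to a fixed interval, for some $\beta>0$.

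Put $k=\lfloor\beta n\rfloor$. Every highest weight $\lambda$ in the Kronecker product satisfies Weyl's inequalities \cite{Ful}
\[ \lambda^{(1)}_{n-k}+\lambda^{(2)}_{j+k}\le\lambda_j\le\lambda^{(1)}_{k+1}+\lambda^{(2)}_{j-k}\qquad(k<j\le n-k). \]
The numbers $\eps\lambda^{(1)}_{n-k}$ and $\eps\lambda^{(1)}_{k+1}$ are bounded, so at least $\beta n$ of the points $\eps l_j$ lie in a fixed interval. For a fixed large $y$, \eqref{eq:MK} then gives $|\im g_l(\ii y)|\ge\beta/(4y)$, which implies \eqref{eq:H}.

Proposition \ref{prop:clt} now gives the central limit theorem in \ref{it:clt}. For bounded $\theta$ it also gives $\|g^\circ\|_2^2=O(n^{-2})$, and the almost sure convergence in \ref{it:lln} follows from the Borel--Cantelli lemma.

\subsubsection{Restrictions}
Fix $n$. Let $\rho^{(2)}$ have the highest weight with $n-m$ entries $\kappa$ followed by $m$ zeros. For large $\kappa$, the Brauer--Klimyk rule shows that the highest weights in $\rho^{(1)}\otimes\rho^{(2)}$ are $(\lambda'+\kappa,\lambda'')$. Here $(\lambda',\lambda'')$ runs, with multiplicities, through the components of the restriction of $\rho^{(1)}$ to $U(n-m)\times U(m)$. By Weyl's dimension formula,
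\[ \frac{\dim(\lambda'+\kappa,\lambda'')}{\dim\rho^{(2)}}\to\dim\lambda'\,\dim\lambda''\qquad(\kappa\to\infty). \]
So the last $m$ coordinates of $l$ converge in total variation to the shifted weight of the restriction to $U(m)$, while the other coordinates tend to infinity. Thus $\xi$ converges in law to the corresponding statistic of the restriction. By \eqref{eq:PP}, $g$ converges to $m/n$ times the Cauchy transform of the natural measure of the restriction, and the natural measure of $\rho^{(2)}$ converges vaguely to $\frac mn\delta_0$.

Now let $\kappa=\kappa_n$ grow fast enough, and apply Proposition \ref{prop:clt} with $\mu_2=\alpha\delta_0$. For bounded $\theta$, condition \eqref{eq:H} was verified above. For bounded second moments it follows from Jensen's inequality and $\sum_{j,k\le m}A_{jk}A_{jk}^*\le n\tr A^2$.

Equations \eqref{eq:sub} become $G=G_{\mu_1}\big(z+(1-\alpha)/G\big)$. They say that the $R$-transform associated with $G/\alpha$ is that of $\mu_1$ evaluated at $\alpha u$. This characterizes the free compression.

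\subsubsection{Random matrices}
Fix $n$, let $\eps\to0$, and let the rescaled shifted weights of the factors converge to prescribed spectra. Then $\eps l$ converges in law to the spectrum of the sum of the corresponding independent unitarily invariant matrices. For restrictions it converges to the spectrum of the corner \cite{Hec,CS09}. Each $\xi(z)$ is a bounded continuous function of the spectrum. Choosing $\eps_n$ small enough for each $n$, we deduce the statements about random matrices from those about representations. \qed

\end{document}
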